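\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\WR}{\mathbf{WR}}
\newcommand{\BR}{\mathbf{BR}}
\newcommand{\KA}{\mathbf{KA}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\eps}{\varepsilon}

\title{Implementation under Ignorance:\\ Maskin's Theorem without Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which social choice functions can be implemented when players have set-valued beliefs and only their ordinal preferences are commonly known. There are two or more players, finitely many states, and quasi-linear preferences. Mechanisms must be finite and deterministic. We prove that: $(i)$ common belief in optimism, in pessimism, and in admissibility implement the same functions, namely those satisfying a deterministic version of Maskin monotonicity$^*$, and one mechanism serves all three attitudes; $(ii)$ common \emph{knowledge} of admissibility implements exactly the Maskin monotonic functions; $(iii)$ every finite-valued Maskin monotonic correspondence is implementable in mixed Nash and in correlated equilibrium, for all risk attitudes at once, with neither lotteries nor integer games.
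\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

Guarino \& Ziegler (2022) develop a theory of games played under ignorance. A player's belief is a set of action profiles of her opponents, and she ranks outcomes but not lotteries. They show that common belief in optimism, in pessimism, and in admissibility lead to Point, Wald, and B\"orgers Rationalizability, respectively. Their motivation comes from the Wilson (1987) doctrine, and their guiding question is whether assumptions this weak can still deliver sharp predictions.

In a given game the predictions may or may not be sharp. The Wilson doctrine, however, is addressed to someone who \emph{chooses} the game. We therefore ask which outcomes a designer can make the unique prediction under ignorance, when she does not know the players' preferences.

The two standard tools of implementation theory are of no help here. Integer games (Maskin, 1999) dispose of unwanted behavior by exploiting an infinite action set, and their finite versions leave unwanted mixed equilibria. This is the critique of Jackson (1992). Lotteries (Abreu \& Matsushima, 1992) give each player a small chance of being a dictator, so that everybody's report matters at once. They are the basis of the strongest known answers to Jackson's critique, due to Chen, Kunimoto, Sun \& Xiong (2021, 2022), but they presuppose preferences over lotteries.

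We show that, when money is available, neither tool is needed, and we identify exactly what can be achieved without them.

Theorem~\ref{th:belief} concerns common belief. A social choice function is implementable in Point, Wald, or B\"orgers Rationalizability if and only if it satisfies Maskin monotonicity$^*$. A single mechanism works for all three, even if attitudes differ across players and are unknown, and it leaves exactly one action profile at each state. Moreover, a designer restricted to finite deterministic mechanisms could implement nothing more in rationalizable strategies if the players were Bayesians with known risk attitudes.

Theorem~\ref{th:knowledge} concerns common knowledge. A function is implementable under common knowledge of admissibility if and only if it is Maskin monotonic. Thus the gap between the conditions for Nash and for rationalizable implementation is accounted for by the Truth Axiom alone, that is, by the requirement that nobody rule out what the others actually do.

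Theorem~\ref{th:maskin} extends the second construction to correspondences and draws the consequence for the classical theory. Every Maskin monotonic rule is fully implemented by a finite deterministic mechanism in pure Nash, mixed Nash, and correlated equilibrium, whatever the players' risk attitudes.

Both constructions rest on a deterministic substitute for the random dictator, which we call the \emph{poll} (Proposition~\ref{prop:poll}). A lottery tests all reports simultaneously. The poll tests one binary report at a time, and the players' reasoning about each other carries the answers from one test to the next.

\subsection{Related Literature}

The solution concepts come from Bernheim (1984), B\"orgers (1993), and Stalnaker (1994), and from Guarino \& Ziegler (2022), who work with the possibility structures of Mariotti, Meier \& Piccione (2005). Bonanno \& Tsakas (2018) compare common belief and common knowledge of admissibility. Chen \& Micali (2015) and Guo \& Yannelis (2021) study design with non-probabilistic beliefs about the other players' preferences. Here information is complete and the ignorance is about play.

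Maskin monotonicity$^*$ is due to Bergemann, Morris \& Tercieux (2011), and our proof of its necessity adapts theirs. They and Xiong (2023) use infinite stochastic mechanisms. The results closest to ours use finite mechanisms with lotteries and transfers: Chen et al.\ (2021) for rationalizability, Chen et al.\ (2022) for mixed Nash equilibrium, and Banerjee, Chen \& Sun (2025) for correlated equilibrium. From the last two papers we borrow the idea, which goes back to Abreu \& Matsushima (1992, 1994), of supporting a mechanism with a separate device that elicits preferences, and of activating that device upon disagreement. The requirement that one mechanism work for all risk attitudes is due to Mezzetti \& Renou (2012). Chen et al.\ (2022) meet it with an infinite stochastic mechanism.

Jackson, Palfrey \& Srivastava (1994) and Sj\"ostr\"om (1994) avoid integer games by discarding equilibria in weakly dominated strategies. We discard no equilibrium: admissibility is always relative to a player's own belief. Without money, Example~4 of Jackson (1992) shows that Maskin monotonicity is not sufficient for mixed Nash implementation by finite mechanisms. Finally, the image of a token passed around a ring is taken from distributed computing (Dijkstra, 1974).

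\subsection{Synopsis}

Section~\ref{sec:primitives} sets out the model and Section~\ref{sec:poll} presents the poll. Sections~\ref{sec:belief} and~\ref{sec:knowledge} treat common belief and common knowledge. Section~\ref{sec:discussion} discusses the assumptions. The proofs are in Appendix~\ref{app:proofs}.

\section{Primitive Objects}\label{sec:primitives}

\subsection{Environment \& Mechanisms}

The set of players is $I=\{1,\dots,n\}$ with $n\ge2$. They sit on a ring, so that $i-1$ means $n$ when $i=1$. There is a set $Z$ of \emph{alternatives} and a finite set $\Theta$ of \emph{states}. An \emph{outcome} is a pair $(z,t)\in Z\times\mathbb R^I$, where $t_i$ is the money received by player $i$. At state $\theta$ she ranks outcomes by
\[
v_i(z,\theta)+t_i .
\]
We fix $z_0\in Z$ and normalize $v_i(z_0,\theta)=0$. Thus $v_i(z,\theta)$ is a willingness to pay, which is ordinal information. Nothing is assumed about preferences over lotteries. Distinct states have distinct valuation profiles. The state is commonly known to the players and unknown to the designer.

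A \emph{social choice function} is a map $f:\Theta\to Z$, and the desired outcome at $\theta$ is $(f(\theta),0)$. Any payments that the designer wants to prescribe can be included in the description of the alternatives.

A \emph{mechanism} consists of finite action sets $A_i$, a map $g:A\to Z$, and transfers $\tau_i:A\to\mathbb R$, where $A=\prod_iA_i$. In particular, every mechanism in this paper is finite and deterministic. At $\theta$ it induces the ordinal game with payoffs $u_i(a,\theta)=v_i(g(a),\theta)+\tau_i(a)$. We use the letter $w$ for elements of $A_{-i}$.

\subsection{Solution Concepts}

Fix a mechanism and a state. A \emph{belief} of player $i$ is a nonempty set $\kappa\subseteq A_{-i}$. An action is an \emph{optimistic} best reply to $\kappa$ if it maximizes $\max_{w\in\kappa}u_i(\cdot,w,\theta)$, and a \emph{pessimistic} one if it maximizes $\min_{w\in\kappa}u_i(\cdot,w,\theta)$. It is an \emph{admissible} best reply if no pure action \emph{dominates it on} $\kappa$, that is, does at least as well at every $w\in\kappa$ and strictly better at some $w\in\kappa$.

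For each of the three notions, iteratively delete the actions that are not a best reply to any belief made of surviving profiles. The limits are Point Rationalizability $\PR(\theta)$, Wald Rationalizability $\WR(\theta)$, and B\"orgers Rationalizability $\BR(\theta)$. For $\PR(\theta)$ singleton beliefs suffice, since an optimistic best reply to $\kappa$ is a best reply to some $w\in\kappa$. The three notions agree on singleton beliefs, and hence
\begin{equation}\label{eq:inclusion}
\emptyset\ne\PR(\theta)\subseteq\WR(\theta)\cap\BR(\theta).
\end{equation}
By Guarino \& Ziegler (2022, Sections 3 and 5), these sets contain the profiles played, in any possibility structure, under the corresponding attitude and common belief in it, with equality in the universal structure.

To allow for mixed attitudes, call a nonempty product set $S\subseteq A$ \emph{self-justifying} if every action in every $S_i$ is an optimistic, a pessimistic, or an admissible best reply to some belief $\kappa\subseteq S_{-i}$. Each of the three limits is self-justifying.

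Under common knowledge, predictions need not be product sets.

\begin{definition}[Common Knowledge of Admissibility]
For $E\subseteq A$, let $E(a_i)=\{w:(a_i,w)\in E\}$. The set $E$ is \emph{closed} at $\theta$ if, for all $a\in E$ and $i\in I$, the action $a_i$ is an admissible best reply to $E(a_i)$. We let $\KA(\theta)$ be the union of the closed sets.
\end{definition}

This is the set that survives Stalnaker's (1994) iterated deletion of inferior profiles; see Bonanno \& Tsakas (2018). To see why it deserves its name, take a partition model in which players know their own actions, and let $E$ be the set of profiles played where admissibility is commonly known. By the Truth Axiom, $E(a_i)$ is a union of beliefs to which $a_i$ is an admissible best reply, so $E$ is closed. Conversely, a closed set partitioned by own actions is such a model.

A \emph{cardinalization} assigns to each player, at each state, a von Neumann--Morgenstern utility that is a strictly increasing function of $v_i(z,\theta)+t_i$. Under any cardinalization the support of a correlated equilibrium is closed, because a dominating action would be a profitable deviation. In particular $\KA(\theta)\neq\emptyset$, by Nash's existence theorem.

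A mechanism \emph{implements} $f$ in a solution concept if, at every $\theta$, every profile selected by the concept yields $(f(\theta),0)$.

\subsection{Monotonicity}

A \emph{claim} is a pair $(y,P)$ with $y\in Z$ and $\emptyset\ne P\subseteq\Theta$. It reads ``the state is in $P$, so choose $y$''. A \emph{challenge} to it by player $i$ is a pair $c=(z,t)\in Z\times\mathbb R$ such that
\[
v_i(z,s)+t<v_i(y,s)\qquad\text{for all }s\in P.
\]
The challenge is \emph{profitable} at $\theta$ if $v_i(z,\theta)+t>v_i(y,\theta)$. The state $\theta$ \emph{refutes} the claim if some player has a challenge to it that is profitable at $\theta$.

\begin{definition}[Monotonicity]
A function $f$ is \emph{Maskin monotonic} if $\theta$ refutes $(f(s),\{s\})$ whenever $f(\theta)\ne f(s)$. It is \emph{Maskin monotonic$^*$} if there is a partition $\mathcal P$ of $\Theta$ such that, for every $P\in\mathcal P$, $f$ takes a single value $f(P)$ on $P$ and every $\theta\notin P$ refutes $(f(P),P)$.
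\end{definition}

Since $t$ can be lowered slightly, nothing changes if the inequality defining a challenge is weak. So the first condition is the usual one, applied to outcomes with money. The second implies the first, and the two coincide when $f$ is injective.

\begin{example}[Leading Example]
Ann and Bob may undertake a project ($z=1$) or not ($z=z_0=0$). Each values it at either $-1$ (low) or $2$ (high), and we write the states as $\ell\ell$, $h\ell$, $\ell h$, $hh$. The designer wants the efficient decision without payments: $f(\ell\ell)=0$, and $f=1$ elsewhere.

The claim $(0,\{\ell\ell\})$ is refuted at every other state by a high player, with the challenge $(1,0)$. A claim $(1,\{s\})$ is refuted whenever a player who is high at $s$ is in fact low, with the challenge $(0,0)$. Hence $f$ is Maskin monotonic. On the domain $\{\ell\ell,h\ell,\ell h\}$ it is also Maskin monotonic$^*$, with the partition into singletons.
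\end{example}

\section{Eliciting Preferences without Lotteries}\label{sec:poll}

A \emph{question} $(i_q,z_q,p_q)$ asks player $i_q$ whether she prefers $z_q$ at price $p_q$ to $z_0$ for free. We fix questions $q=1,\dots,Q$, with $Q\geq 1$, such that $v_{i_q}(z_q,\theta)\neq p_q$ for all $q$ and $\theta$, and such that the vector of true answers
\[
\alpha(\theta)\in\{0,1\}^Q,\qquad \alpha_q(\theta)=1\iff v_{i_q}(z_q,\theta)>p_q,
\]
determines the state. This is possible because $\Theta$ is finite and any two states differ in some valuation. A \emph{record} is any $r\in\{0,1\}^Q$. We fix a map $\hat\theta$ from records to states with $\hat\theta(\alpha(\theta))=\theta$.

There are $L=3n(Q+1)$ \emph{steps}, numbered from $1$ to $L$. Step $\ell$ belongs to the player $i$ with $i\equiv\ell\pmod n$. Question $q$ is answered at step $\ell_q=3nq+i_q$. A \emph{token} of player $i$ is a pair $(\ell,r)$ made of one of her steps and a record. It is an \emph{answer token}, with answer $r_q$, if $\ell=\ell_q$ for some $q$. It is an \emph{asking token} if $\ell=\ell_q-1$ for some $q$, and it is \emph{neutral} otherwise. The spacing ensures that the tokens at steps $1,\dots,n$, at steps $\ell_q+1,\dots,\ell_q+n-1$, and at step $L$ are neutral.

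Each construction below involves finitely many valuations, prices, and challenge payments, and possibly a number $\eps>0$. Throughout, $H>0$ is chosen so that all of these are at most $H/10$ in absolute value.

\begin{definition}[Poll]\label{def:poll}
The actions are the tokens. A profile $w$ of the opponents of $i$ is treated as follows.
\begin{itemize}
\item[(A)] Suppose $w$ contains an answer token, and let $(\ell_q,r)$ be the one whose sender has the lowest index. Then $w$ \emph{calls for} $(\ell,r)$, where $\ell$ is the first step of $i$ after $\ell_q$.
\item[(Q)] Suppose $w$ contains no answer token and $i-1$ sends an asking token $(\ell_q-1,r)$. Then $w$ \emph{offers} the two tokens at step $\ell_q$ whose records agree with $r$ outside coordinate $q$.
\item[(R)] Suppose $w$ contains no answer token and $i-1$ sends a neutral token $(\ell,r)$. Then $w$ \emph{calls for} $(\ell+1,r)$, where step $L+1$ means step $1$.
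\end{itemize}
At most one player can be sending an offered token. If there is one, and she gives the answer $1$ to question $q$, the alternative is $z_q$. In every other case it is $z_0$. All neutral tokens of $i$ lead to the same alternative against $w$, which we call the \emph{default} $d_i(w)$.

Player $i$ receives $H$ for a called token, and $H-bp_q$ for an offered token that gives the answer $b$ to question $q$. For any other token she receives $0$ if the alternative is $d_i(w)$, and $-H$ if it is not.
\end{definition}

\begin{proposition}[Elicitation]\label{prop:poll}
Fix $\theta$, and let $(T_i)_{i\in I}$ be sets of tokens. Suppose that every token in every $T_i$ is an admissible best reply, in the poll, to some belief $\kappa\subseteq T_{-i}$. Then all these tokens carry the record $\alpha(\theta)$.
\end{proposition}

For singleton beliefs the reason is plain. A token is sent only in reply to an earlier token, whose record it copies, and each coordinate is set truthfully somewhere along the way. The difficulty lies with larger beliefs. A cautious player could settle on a compromise token that is a best reply to nothing, and so introduce a false record. The poll prevents this by making all unrewarded tokens either tie or do worse, and by ensuring that, for every belief, some rewarded token carries no downside.

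\section{Implementation under Common Belief}\label{sec:belief}

\subsection{The Characterization}

\begin{theorem}[Common Belief]\label{th:belief}
For a social choice function $f$, the following are equivalent:
\begin{itemize}
\item[i)] $f$ is Maskin monotonic$^*$;
\item[ii)] some mechanism implements $f$ in Point Rationalizability;
\item[iii)] some mechanism implements $f$ in Wald Rationalizability;
\item[iv)] some mechanism implements $f$ in B\"orgers Rationalizability;
\item[v)] some mechanism has, at every $\theta$, a unique self-justifying set, which consists of a single profile with outcome $(f(\theta),0)$.
\end{itemize}
\end{theorem}

Under any cardinalization, the rationalizable set in the Bayesian sense lies between $\PR(\theta)$ and $\BR(\theta)$. Indeed, point beliefs are probability measures, and a best reply to a probability measure is an admissible best reply to its support. Hence the mechanism in (v) implements $f$ in rationalizable strategies for all risk attitudes. Conversely, if a mechanism does so for even one cardinalization, then (ii) holds.

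\subsection{The Mechanism}\label{subsec:mech_belief}

Let $\mathcal P$ be a partition as in the definition of Maskin monotonicity$^*$. For each $P\in\mathcal P$, choose finite sets $C_i(P)$ of challenges to $(f(P),P)$ such that, at every $\theta\notin P$, some player $i$ has a profitable challenge in $C_i(P)$. All the inequalities involved are strict. So, after perturbing the payments, we can pick $\eps>0$ such that, for all $i$, $\theta$, $P$, and $P'$,
\begin{align}
&|v_i(z,\theta)+t-v_i(f(P),\theta)|>2\eps\quad\text{for all }(z,t)\in C_i(P),\label{eq:gap1}\\
&|v_i(f(P),\theta)-v_i(f(P'),\theta)|\ \text{ is either $0$ or greater than }2\eps.\label{eq:gap2}
\end{align}

\paragraph{Actions.} Player $i$ sends a token, a \emph{vote} $Y_P$ for a cell $P$, an \emph{objection} $O_{P,c}$ with $c\in C_i(P)$, or an \emph{abstention} $\bot$. The type of a profile $w$ of her opponents is given by the first rule below that applies.
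\begin{itemize}
\item[(D)] If $w$ contains an objection, an abstention, or votes for two different cells, it is a \emph{dispute}. It calls for the token at step $i$ with the zero record.
\item[(A)] If $w$ contains an answer token, it calls for the same token as in the poll.
\item[(T)] If $i-1$ votes for $P$, then $w$ is a \emph{$P$-trial}.
\item[(O)] If $i=1$ and player $n$ sends $(L,r)$, then $w$ is a \emph{$P$-opening}, where $P$ is the cell containing $\hat\theta(r)$. It calls for $Y_P$.
\item[(Q)] If $i-1$ sends an asking token, $w$ offers the same two tokens as in the poll.
\item[(R)] Otherwise $i-1$ sends a neutral token $(\ell,r)$ with $\ell<L$, and $w$ calls for $(\ell+1,r)$.
\end{itemize}

\paragraph{Alternative.} An action is \emph{effective} if it is an offered token, or an objection $O_{P,c}$ sent at a $P$-trial. At most one action in a profile is effective, since everybody else then faces type (D) or (A). An effective answer to question $q$ selects $z_q$ if it is $1$, and $z_0$ if it is $0$. An effective objection $O_{P,(z,t)}$ selects $z$. If no action is effective, the alternative is $f(P)$ when there is at least one vote and all votes are for $P$, and it is $z_0$ otherwise.

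Again, all neutral tokens of $i$ lead to the same default $d_i(w)$. At a $P$-trial the default is $f(P)$.

\paragraph{Transfers.} We set $\tau_i(a_i,w)=\sigma_i(a_i,w)-K_i(w)$, where $\sigma_i$ is given by the first line that applies:
\[
\sigma_i(a_i,w)=\begin{cases}
H&\text{if $w$ calls for $a_i$},\\
H-bp_q&\text{if $w$ offers $a_i$, which gives the answer $b$ to question $q$},\\
0&\text{if $w$ is a $P$-trial and $a_i=Y_P$},\\
t&\text{if $w$ is a $P$-trial and $a_i=O_{P,(z,t)}$},\\
-\eps&\text{if $w$ is a trial or an opening and $a_i=\bot$},\\
-2H&\text{if $a_i$ is a vote},\\
-3H&\text{if $a_i=\bot$},\\
-2\eps&\text{if $g(a_i,w)=d_i(w)$},\\
-H&\text{otherwise.}
\end{cases}
\]
Call $w$ \emph{unanimous} if all the opponents of $i$ vote for the same cell. We put $K_i(w)=0$ for unanimous $w$. To the other profiles we assign distinct positive integer multiples of $10H$.

\medskip
The unwanted actions disappear in a definite order. False records go first, as in the poll, so voting can only be opened on the true cell. Votes for a false cell can then be sustained only by each other, all the way around the ring, and the ring breaks at a player who would rather object. Once false votes are gone, nobody has a reason to object or abstain, so there are no disputes. But only a dispute starts the poll. The tokens therefore unravel from the first step to the last, and the vote for the true cell is all that remains.

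\section{Implementation under Common Knowledge}\label{sec:knowledge}

\subsection{The Characterization}

\begin{theorem}[Common Knowledge]\label{th:knowledge}
Some mechanism implements $f$ in $\KA$ if and only if $f$ is Maskin monotonic.
\end{theorem}

Sufficiency holds for correspondences too. Let $F$ assign a nonempty finite set $F(\theta)\subseteq Z$ to each state. It is \emph{Maskin monotonic} if $\theta$ refutes $(y,\{s\})$ whenever $y\in F(s)\setminus F(\theta)$.

\begin{theorem}[Maskin's Theorem without Lotteries]\label{th:maskin}
A correspondence $F$ is Maskin monotonic if and only if there is a mechanism such that, at every $\theta$:
\begin{itemize}
\item[i)] for every $y\in F(\theta)$, some pure Nash equilibrium yields $(y,0)$;
\item[ii)] every profile in $\KA(\theta)$ yields $(y,0)$ for some $y\in F(\theta)$.
\end{itemize}
In particular, under every cardinalization, every mixed Nash or correlated equilibrium of this mechanism yields an outcome in $F(\theta)\times\{0\}$ with probability one.
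\end{theorem}

\begin{example}[Leading Example, continued]
On the full domain $f$ is not Maskin monotonic$^*$. The state $hh$ refutes no claim with alternative $1$, so it would have to lie in the cells of both $h\ell$ and $\ell h$. That cell would be $\{h\ell,\ell h,hh\}$. Each player is low somewhere in it, so a challenge is either $(0,t)$ with $t<-1$ or $(1,t)$ with $t<0$. Neither is profitable at $\ell\ell$. Thus the efficient decision is implementable under common knowledge of admissibility, but not under common belief in admissibility, optimism, or pessimism.
\end{example}

\subsection{The Mechanism}\label{subsec:mech_knowledge}

Let $\mathcal K$ be the finite set of claims $(y,\{s\})$ with $y\in F(s)$. For each state $s$, fix one claim $k_s\in\mathcal K$ of the form $(y,\{s\})$. For each $k\in\mathcal K$, choose finite sets $C_i(k)$ of challenges such that, at every state that refutes $k$, some player $i$ has a profitable challenge in $C_i(k)$. As in \eqref{eq:gap1}, we may assume that at every state each chosen challenge is better or worse for its player than the claimed alternative by more than $2\eps$.

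\paragraph{Actions.} Each player $i$ sends a token of the poll and a \emph{plan} $\psi_i$, which assigns to every $k\in\mathcal K$ a \emph{reaction} $\psi_i(k)\in\{\yes,\pass\}\cup C_i(k)$. Player~1 also \emph{proposes} a claim $k=(y,\{s\})$. We say that a player says $\yes$, passes, or challenges according to her reaction to the proposed claim. A profile is \emph{contested} if at least two players do not say $\yes$.

\paragraph{Alternative.} At a contested profile, the alternative is the one that the poll assigns to the tokens. At an uncontested profile it is $z$ if somebody challenges with $(z,t)$, and $y$ otherwise.

\paragraph{Transfers.} If all her opponents say $\yes$, player $i$ receives $0$ for $\yes$, $-\eps$ for $\pass$, and $t$ for the challenge $(z,t)$.

Otherwise, take the opponent with the lowest index among those who do not say $\yes$, and let $r$ be the record in that opponent's token. We call $\hat s=\hat\theta(r)$ the \emph{reading} of player $i$. Her reaction gets the score
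\[
\begin{cases}
3&\text{for $\yes$, if no opponent challenges and $\hat s$ does not refute $k$},\\
2&\text{for $\pass$},\\
1&\text{for a challenge},\\
0&\text{for $\yes$ in every other case},
\end{cases}
\]
and she receives $10H\cdot(\text{score}-4)$. If the profile is contested, she also receives her transfer in the poll, together with a \emph{bonus} of $\eps$ if $\psi_i(k_{\hat s})=\yes$.

\medskip
A player's token affects her own payoff only at contested profiles, so Proposition~\ref{prop:poll} makes the records truthful there. Truthful records produce agreement on unrefuted proposals and disagreement on refuted ones. The bonus ensures that players who contest a proposal stand ready to accept the true claim. The proposer then does better by making that claim.

\section{Discussion}\label{sec:discussion}

\subsection{Relation to Stochastic Mechanisms}

In Chen et al.\ (2021, 2022) and Banerjee et al.\ (2025), a challenge may be a lottery, evaluated by the expectation of $v_i+t_i$. For a claim about a single state this makes no difference, by linearity. So, for rules that prescribe sure outcomes, Theorem~\ref{th:maskin} obtains their equilibrium characterizations under the same condition, with deterministic mechanisms and a more permissive solution concept. For the same reason, Theorem~\ref{th:belief} obtains the characterization of Chen et al.\ (2021) for injective functions. For cells with several states our version of Maskin monotonicity$^*$ admits fewer challenges than theirs, and Theorem~\ref{th:belief} shows that it is the exact condition for deterministic mechanisms.

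\subsection{The Poll Is Not a Modulo Game}

The poll has best-reply cycles, as a modulo game does. A modulo game is used on the understanding that its cycles and mixed equilibria will be ignored. Our solution concepts count all of them. Proposition~\ref{prop:poll} shows that they reveal the state, and the two mechanisms use this information to eliminate them.

\subsection{Assumptions \& Open Questions}

Neither mechanism needs outside funds. A player receives a positive amount only by challenging while all the others agree. She then receives at most $H/10$, and each of the others pays more than $8H$. On the other hand, the fines off the solution are large, and the action sets grow exponentially with the number of questions and claims. The proofs also use quasi-linearity. We have not determined what is possible with small fines or with income effects.

Our arguments rely on ties between unrewarded actions. We do not know whether Maskin monotonicity$^*$ suffices if players only avoid actions that are \emph{strictly} dominated by pure actions. Nor do we characterize implementation under common knowledge of optimism or of pessimism.

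\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sec:poll}}

Fix $\theta$. In the poll, the \emph{response} to $w$ is the token that $w$ calls for, or else the offered token with the true answer. Define the \emph{gain} $G(a_i,w)=u_i(a_i,w,\theta)-v_i(d_i(w),\theta)$. Called and offered tokens have positive gain, and the true answer gains strictly more than the false one. Any other token has gain $0$ if it leads to the default, and negative gain otherwise.

\begin{lemma}\label{lem:poll}
In the poll, an admissible best reply to $\kappa$ is the response to some $w\in\kappa$.
\end{lemma}

\begin{proof}
Suppose that $a_i$ is not the response to any $w\in\kappa$. We show that it is dominated on $\kappa$.

Assume first that some $w\in\kappa$ offers $a_i$. Then its answer is false. Let $b_i$ be the same token with the answer corrected. The two tokens are offered by the same profiles, and there $b_i$ is strictly better. At any other profile neither is called for and both lead to $z_0$, so they tie. Hence $b_i$ dominates $a_i$.

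Otherwise $G(a_i,\cdot)\le0$ on $\kappa$. It is enough to find a token whose gain is nonnegative on $\kappa$ and positive somewhere in $\kappa$. If some $w\in\kappa$ contains an answer token, take the response to that $w$. It is neutral, so its gain is never negative. If no $w\in\kappa$ contains an answer token, then on $\kappa$ every token that is not offered leads to $z_0$, which is the default. So every token has nonnegative gain on $\kappa$, and we take the response to any $w\in\kappa$.
\end{proof}

A token that is the response to $w$ under (A), (Q), or (R) has a \emph{parent}, namely the token of $w$ named in that rule. By construction:
\begin{itemize}
\item[(P)] No answer step lies strictly between the step of the parent and that of the token. The two records are equal, except that a token at step $\ell_q$ has $\alpha_q(\theta)$ in coordinate $q$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:poll}]
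By Lemma~\ref{lem:poll}, every token in $\bigcup_iT_i$ has a parent in $\bigcup_iT_i$. Start from any such token and pass repeatedly to a parent. The steps move backwards around the circle $1,\dots,L$ and never jump over an answer step. So, for each $q$, the chain reaches step $\ell_q$. By (P), the first token of the chain at that step has $\alpha_q(\theta)$ in coordinate $q$, and the starting token inherits this coordinate from it.
\end{proof}

\subsection{Proofs of Section~\ref{sec:belief}}

In Theorem~\ref{th:belief}, (v) implies (iii) and (iv), because $\WR(\theta)$ and $\BR(\theta)$ are self-justifying. Each of (iii) and (iv) implies (ii), by \eqref{eq:inclusion}. It remains to prove that (ii) implies (i) and that (i) implies (v).

\begin{proof}[Proof of Theorem~\ref{th:belief}, (ii) implies (i)]
Two facts follow by induction on the rounds of deletion: $\PR(\theta)$ contains every pure Nash equilibrium, and $\PR_i(\theta)$ contains every best reply to every $w\in\PR_{-i}(\theta)$. All profiles in $\PR(\theta)$ have the same outcome, so the second fact implies that they are all Nash equilibria at $\theta$.

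Partition $\Theta$ according to the value of $\PR(\cdot)$. Then $f$ is constant on each cell. Let $P$ be a cell, with common set $S$, and suppose that $\theta$ does not refute $(f(P),P)$. We must show that $\theta\in P$.

Take $a\in S$ and a deviation of player $i$ that gives her $(z,t)$. At every $s\in P$ this is no better for her than $(f(P),0)$. If it were strictly better at $\theta$, then $(z,t-\delta)$ would be a profitable challenge for small $\delta>0$. Hence $a$ is a Nash equilibrium at $\theta$. It follows that $S\subseteq\PR(\theta)$ and $f(\theta)=f(P)$.

Conversely, take $b_i\in\PR_i(\theta)$ and $w\in S_{-i}$. Then $(b_i,w)\in\PR(\theta)$, so this profile yields $(f(P),0)$. Thus $b_i$ is a best reply to $w$ at any $s\in P$, and $b_i\in S_i$. Therefore $\PR(\theta)=S$, that is, $\theta\in P$.
\end{proof}

Now consider the mechanism of Section~\ref{subsec:mech_belief}. Fix $\theta$ and let $P^*$ be its cell. The \emph{responses} to $w$ are defined as follows. If $w$ calls for an action, that action is the response. If $w$ offers two tokens, the response is the one with the true answer. If $w$ is a $P$-trial, the responses are the objections $O_{P,c}$ with $c\in C_i(P)$ profitable at $\theta$; if there are none, the response is $Y_P$.

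Define the gain as
\[
G(a_i,w)=u_i(a_i,w,\theta)-\big[v_i(d_i(w),\theta)-2\eps-K_i(w)\big].
\]
The definition of $\sigma_i$, the choice of $H$, and \eqref{eq:gap1} give the following.
\begin{itemize}
\item[(G1)] A called or offered action has gain at least $0.7H$. The true answer gains strictly more than the false one.
\item[(G2)] At a $P$-trial, $Y_P$ has gain $2\eps$, while $O_{P,c}$ has gain above $4\eps$ if $c$ is profitable and below $0$ if it is not. At a trial or an opening, $\bot$ has gain $\eps$.
\item[(G3)] In all other cases, a token or an objection has gain in $[-1.2H,0]$, and exactly $0$ if it leads to the default. A vote has gain in $[-2.2H,-1.6H]$, and $\bot$ has gain at most $-2.6H$.
\end{itemize}
In particular, every best reply to $w$ is a response to $w$.

\begin{lemma}\label{lem:belief}
Let $a_i$ be an optimistic, pessimistic, or admissible best reply to $\kappa$. Then either $a_i$ is a response to some $w\in\kappa$, or $a_i=\bot$ and $\kappa$ contains a $P$-trial or a $P$-opening with $P\ne P^*$.
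\end{lemma}

\begin{proof}
\emph{Optimism.} Here $a_i$ is a best reply to some $w\in\kappa$, hence a response to it.

\smallskip\noindent
\emph{Admissibility.} Suppose that the conclusion fails. We show that $a_i$ is dominated on $\kappa$.

Case 1: $a_i=\bot$. All trials and openings in $\kappa$ concern $P^*$. By (G1)--(G3), $Y_{P^*}$ is strictly better than $\bot$ at every $w\in\kappa$.

Case 2: some $w\in\kappa$ offers $a_i$. Then its answer is false. The corrected token is strictly better wherever the two are offered. Elsewhere neither is called for, and no action in the profile is effective when $i$ sends either of them. So they lead to the same alternative and transfer.

Case 3: $a_i=Y_P$ and $\kappa$ contains a $P$-trial. Since $a_i$ is not a response, $\kappa$ contains no $P$-opening and some $c\in C_i(P)$ is profitable. Then $O_{P,c}$ is strictly better than $Y_P$ at $P$-trials by (G2), and on the rest of $\kappa$ by (G3).

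Case 4: none of the above. Then $G(a_i,\cdot)\le0$ on $\kappa$, and it suffices to find an action whose gain is nonnegative on $\kappa$ and positive somewhere in $\kappa$. If $\kappa$ contains a profile of type (D) or (A), take the neutral token that it calls for. Suppose it does not. Then no $w\in\kappa$ contains an answer token or an objection, so no action of an opponent can be effective. Hence every token that is not offered leads to the default, and all tokens have nonnegative gain on $\kappa$. If $\kappa$ contains a profile of type (Q) or (R), take the response to it. If not, $\kappa$ consists of trials and openings, and we take $\bot$.

\smallskip\noindent
\emph{Pessimism.} Before $K_i$ is subtracted, all payoffs lie in $[-3.1H,1.2H]$. If $\kappa$ contains a profile that is not unanimous, every action therefore attains its minimum on $\kappa$ at the unique $w\in\kappa$ with the largest $K_i(w)$. So $a_i$ is a best reply to this $w$, and we are done. We are also done if $\kappa$ is a singleton.

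Suppose then that $\kappa$ consists of at least two unanimous profiles, and write $w^P$ for the one in which all opponents vote for $P$. One of them is a $P$-trial with $P\ne P^*$, so we may assume that $a_i\neq\bot$. Let $m$ be the minimum of $v_i(f(P),\theta)$ over $w^P\in\kappa$. Abstaining secures $m-\eps$, so $a_i$ secures at least as much. Thus $a_i$ has positive gain at every $w^P\in\kappa$ that attains the minimum. It must then be $Y_P$ or an objection $O_{P,c}$ with $c$ profitable. In particular, the minimizing cell $P$ is unique.

If no $c\in C_i(P)$ is profitable, then $a_i=Y_P$ is the response to $w^P$. Otherwise, a profitable objection yields more than $m$ at $w^P$. At any other $w^{P'}\in\kappa$ it yields $v_i(f(P'),\theta)-2\eps$, which exceeds $m$ by \eqref{eq:gap2}. Since $Y_P$ secures at most $m$, the action $a_i$ is a profitable objection, and hence a response to $w^P$.
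\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:belief}, (i) implies (v)]
Let $S$ be self-justifying at $\theta$. We apply Lemma~\ref{lem:belief} throughout.

\emph{Step 1: all openings in $S_{-1}$ concern $P^*$.} A token in $S_i$ is a response to some $w\in S_{-i}$. If $w$ is a dispute, the token is at a step no greater than $n$, and so before every answer step. Otherwise it has a parent in $w$, at a strictly smaller step, and (P) holds. By induction on $\ell$, every token $(\ell,r)$ in $\bigcup_iS_i$ has $r_q=\alpha_q(\theta)$ whenever $\ell_q\le\ell$. So the tokens at step $L$ carry the record $\alpha(\theta)$.

\emph{Step 2: nobody votes for a cell $P\ne P^*$.} Some player $j$ has a profitable challenge in $C_j(P)$. For her, $Y_P$ is a response only to $P$-openings, so $Y_P\notin S_j$ by Step~1. If $Y_P\notin S_{i-1}$, then $S_{-i}$ contains neither a $P$-trial nor a $P$-opening, so $Y_P\notin S_i$. Going around the ring from $j$ covers all players.

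\emph{Step 3: there are no disputes.} By Steps 1 and 2, all trials and openings in every $S_{-i}$ concern $P^*$. Hence $\bot\notin S_i$. No challenge to $(f(P^*),P^*)$ is profitable at $\theta$, so $S_i$ contains no objection. Together with Step~2, this shows that no $S_{-i}$ contains a dispute.

\emph{Step 4: there are no tokens.} By Step~3, every token in $\bigcup_iS_i$ has a parent in that set at a strictly smaller step. This is impossible for a token whose step is minimal.

Therefore $S_i=\{Y_{P^*}\}$ for every $i$, and the outcome is $(f(\theta),0)$. A self-justifying set exists, since $\PR(\theta)$ is one.
\end{proof}

\subsection{Proofs of Section~\ref{sec:knowledge}}

\begin{proof}[Proof of necessity in Theorems~\ref{th:knowledge} and~\ref{th:maskin}]
Let $y=f(s)$ in the first case and $y\in F(s)$ in the second. In both cases there is a nonempty set $E$, closed at $s$, all of whose profiles yield $(y,0)$. In the first case any nonempty closed set will do, and in the second we take a single pure Nash equilibrium. Suppose that $\theta$ does not refute $(y,\{s\})$. Then
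\[
v_i(z,\theta)-v_i(y,\theta)\le v_i(z,s)-v_i(y,s)\qquad\text{for all $i$ and $z$},
\]
since otherwise a suitable $t$ would make $(z,t)$ a profitable challenge. So every deviation from a profile in $E$ gains no more at $\theta$ than at $s$. Hence $E$ is closed at $\theta$, and $E\subseteq\KA(\theta)$. This gives $y=f(\theta)$ in the first case and $y\in F(\theta)$ in the second.
\end{proof}

Sufficiency in Theorem~\ref{th:knowledge} is the single-valued case of sufficiency in Theorem~\ref{th:maskin}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:maskin}]
Consider the mechanism of Section~\ref{subsec:mech_knowledge} and fix $\theta$. When some opponent of $i$ does not say $\yes$, her payoff is within $1.3H$ of $10H\cdot(\text{score}-4)$. So a reaction with a higher score is strictly better, and her payoff is below $-8H$. When everybody says $\yes$, her payoff is at least $-H/10$.

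For (i), let $y\in F(\theta)$. Let player~1 propose $(y,\{\theta\})$, and let every plan assign $\yes$ to this claim and $\pass$ to all others. The tokens are arbitrary. The outcome is $(y,0)$. Passing costs $\eps$, no challenge to this claim is profitable at $\theta$, and any other proposal gives player~1 less than $-8H$. So this is a Nash equilibrium.

For (ii), let $E$ be closed at $\theta$.

\emph{Step 1: at contested profiles in $E$, all records equal $\alpha(\theta)$.} Let $T_i$ be the set of tokens that $i$ sends at contested profiles in $E$. Let $a_i$ be her action at one such profile. Let $\kappa\subseteq T_{-i}$ consist of her opponents' token profiles at the contested profiles $(a_i,w)\in E$. Changing only her token has no effect on her payoff at uncontested profiles. At contested profiles it has exactly the same effect as in the poll. Since $a_i$ is an admissible best reply to $E(a_i)$, its token is an admissible best reply to $\kappa$ in the poll. By Proposition~\ref{prop:poll}, all tokens in $\bigcup_iT_i$ carry the record $\alpha(\theta)$.

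\smallskip
Suppose that player $i$ changes only $\psi_i(k)$. At profiles in $E$ where another claim is proposed, this can affect her payoff only through the bonus. By Step~1, that bonus depends only on whether $\psi_i(k_\theta)=\yes$. Since $E$ is closed, we obtain the following.
\begin{itemize}
\item[$(\star)$] Let $a_i$, with plan $\psi_i$, be played at some profile in $E$ with proposal $k$. Assume that $\psi_i(k)\neq\yes$ or $k\ne k_\theta$. Then no change of $\psi_i(k)$ is strictly better for $i$ at all the profiles $(a_i,w)\in E$ with proposal $k$.
\end{itemize}
The state $\theta$ does not refute $k_\theta$, so the assumption in $(\star)$ holds whenever $\theta$ refutes $k$.

\emph{Step 2: every challenge made at a profile in $E$ is profitable.} Passing is strictly better than an unprofitable challenge. If all opponents say $\yes$, this is because the challenge loses more than $2\eps$. Otherwise it is because passing has the higher score. Apply $(\star)$.

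\emph{Step 3: a player who passes at a profile in $E$ has the record $\alpha(\theta)$.} Let $a_i$ be her action and $k$ the proposal. If some profile $(a_i,w)\in E$ is contested, Step~1 applies. Otherwise all her opponents say $\yes$ at every $(a_i,w)\in E$ with proposal $k$. Saying $\yes$ would then save her $\eps$ at all these profiles, contradicting $(\star)$.

\emph{Step 4: the score of $\yes$.} Consider a profile in $E$ with proposal $k$ at which some opponent of $i$ does not say $\yes$. We claim that the score $i$ gets by saying $\yes$ is $0$ if $\theta$ refutes $k$, and $3$ if it does not. If an opponent challenges, the score is $0$, and $\theta$ refutes $k$ by Step~2. If none does, the reading of $i$ comes from an opponent who passes, and it equals $\theta$ by Step~3.

\emph{Step 5: if $\theta$ does not refute $k$, everybody says $\yes$ at every profile in $E$ with proposal $k$.} Nobody challenges, by Step~2. At every such profile $\yes$ is strictly better than $\pass$, either because it saves $\eps$ or by Step~4. So nobody passes, by $(\star)$.

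\emph{Step 6: if $\theta$ refutes $k$, every profile in $E$ with proposal $k$ is contested.} Some player $j$ has a profitable challenge in $C_j(k)$. At every profile in $E$ with proposal $k$, this challenge is strictly better for her than $\yes$. This follows from profitability if all her opponents say $\yes$, and from Step~4 otherwise. By $(\star)$, she says $\yes$ at none of these profiles. For any other player, Step~4 now shows that $\pass$ is strictly better than $\yes$ at all of them. By $(\star)$ again, nobody says $\yes$. Since $n\ge2$, the profiles are contested.

\emph{Step 7: at contested profiles in $E$, $\psi_i(k_\theta)=\yes$ for all $i\ne1$.} Suppose that $a_i$ is played at such a profile and has $\psi_i(k_\theta)\ne\yes$. By Step~5, no profile $(a_i,w)\in E$ has proposal $k_\theta$. Changing $\psi_i(k_\theta)$ to $\yes$ therefore earns the bonus at the contested profiles $(a_i,w)\in E$, by Step~1, and changes nothing at the others. So $a_i$ is dominated on $E(a_i)$, a contradiction.

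\emph{Step 8: conclusion.} Suppose that an action $a_1$ played in $E$ proposes a claim refuted by $\theta$. By Step~6, all profiles $(a_1,w)\in E$ are contested, so they give player~1 less than $-8H$. By Step~7, at each of them all her opponents plan to say $\yes$ to $k_\theta$. Proposing $k_\theta$ and saying $\yes$ is thus strictly better at every $w\in E(a_1)$, a contradiction.

Hence, at every profile in $E$, the proposal $(y,\{s\})$ is not refuted by $\theta$. Maskin monotonicity gives $y\in F(\theta)$, and by Step~5 the outcome is $(y,0)$. This proves (ii). The last sentence of the theorem follows because supports of correlated equilibria are closed.
\end{proof}

\end{document}
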